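\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Note}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\def\pr{\noindent{\it Proof. }}
\def\ep{\hfill$\Box$\medskip}
\newcommand{\E}{{\cal E}}
\addtocounter{section}{-1}

\title{\bf Engel algebras that are not Yagzhev\\ and the quadratic Jacobian problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized Jacobian conjecture for quadratic mappings asserts that every commutative Engel algebra is weakly nilpotent, or Yagzhev. We disprove it over every field of odd characteristic $\ell$, although Wang's theorem on quadratic Keller maps holds over these fields. The counter-example has one generator, is graded with one-dimensional components, and satisfies the Engel identity of degree $2\ell$. Hence, in characteristic $\ell$, the degree of the inverse of a quadratic automorphism $X-H$ is not bounded in terms of the nilpotency index of $JH$.

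The conjecture is known for Bernstein algebras. We show that for Bernstein algebras of order two it is already equivalent to the general case.

In every characteristic other than $2$, we extend Wang's theorem to polynomial rings in infinitely many variables, and we prove the conjecture, with an explicit bound, when each coordinate of the product depends on boundedly many coordinates. The full conjecture in characteristic zero is not settled here.
\end{abstract}

\noindent\emph{AMS Classification}: 17A30, 14R15, 17D92

\noindent\emph{Keywords}: Bernstein algebra; Divided powers; Engel algebra; Jacobian conjecture; Train algebra; Yagzhev algebra.

\section{Introduction}

Let $A$ be a commutative, not necessarily associative, algebra over a field $K$ of characteristic different from $2$. Its multiplication is encoded in the quadratic mapping
$$F(x)=x-x^2 .$$
The differential of $F$ at $x$ is $1-2L_x$, where $L_x$ denotes the multiplication by $x$. The formal inverse of $F$ is $\sum_{q\ge1}T_q$, where
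\begin{equation}\label{eq:T}
T_1(y)=y,\qquad T_q(y)=\sum_{i+j=q}T_i(y)T_j(y)\quad(q\ge2).
\end{equation}
The algebra is {\em $p$-Engel} if $L_x^p=0$ for all $x$, and {\em Engel} if it is $p$-Engel for some $p$. This says that the differential of $F$ has a polynomial inverse. The algebra is {\em Yagzhev} (or {\em weakly nilpotent}) if $T_q$ vanishes identically for all large $q$. This says that $F$ itself has a polynomial inverse.

Wang \cite{Wang} proved that quadratic Keller maps are invertible in every characteristic other than $2$. Thus a finite-dimensional Engel algebra is Yagzhev. Yagzhev replaced finite dimension by a system of Capelli identities, and Belov, Bokut, Rowen and Yu \cite[2.2.2]{BBRY} asked whether any such restriction is needed:

\medskip
{\em The generalized Jacobian conjecture for quadratic mappings.} Is every commutative Engel algebra a Yagzhev algebra?
\medskip

A positive answer would bound the degree of the inverse of a quadratic automorphism $X-H$ in terms of the nilpotency index of $JH$, whatever the dimension. In characteristic zero, Singer \cite{Singer} obtained the bound $6$ when $(JH)^3=0$, and Johnston \cite{Johnston} obtained a bound when $JH$ is strongly nilpotent. A combinatorial form of the question appears in \cite{Bisi}, and the converse implication is proved in \cite{P}. Piontkovski and Zitan \cite[Section 8]{PZ} proved the conjecture, in every characteristic other than $2$, for algebras with the identity $(x^2)^2=0$ and for subalgebras of Bernstein algebras.

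The analogous statement for ternary algebras is false already in finite dimension. In characteristic $\ell>3$ this follows from the mapping $x\mapsto x+x^\ell$, see \cite[2.2.4]{BBRY}. In characteristic zero it follows from Alp\"oge's counter-example to the Jacobian conjecture, see \cite{Gao}. These examples rest on a failure of injectivity. They have no binary analogue, because in a commutative Engel algebra of any dimension the mapping $F$ is injective.

Our main result shows that $F$ can nevertheless fail to be surjective.

\begin{Theorem}[Theorem~\ref{th:main}]\label{th:intro-main}
Let $K$ be a field of odd characteristic $\ell$. Let $\E$ be the commutative algebra with basis $e_1,e_2,\dots$ and multiplication
\begin{equation}\label{eq:table}
e_m*e_n=-\frac12\left[(-1)^n\binom{m+n-1}{n}+(-1)^m\binom{m+n-1}{m}\right]e_{m+n}.
\end{equation}
Then $\E$ is $2\ell$-Engel, whereas $T_q(e_1)=e_q$ for all $q\ge1$. In particular, the generalized Jacobian conjecture for quadratic mappings is false over $K$.
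\end{Theorem}

The multiplication \eqref{eq:table} comes from the differential equation $a'(t)\,a(-t)=1$. Its solution $e^t$ is not a polynomial. Its linearization, however, can be solved by a single quadrature whose only denominators are powers of $a(t)$ and $a(-t)$. In the divided power algebra of characteristic $\ell$, these denominators have polynomial inverses.

Next, we return to Bernstein algebras. They describe populations that become stationary after one generation. For Bernstein algebras of order two, where two generations are allowed, the situation is completely different.

\begin{Theorem}[Theorem~\ref{th:reduction} and Corollary~\ref{cor:bernstein}]
Over an infinite field of characteristic different from $2$, the conjecture holds for all commutative algebras if and only if it holds for subalgebras of Bernstein algebras of order two. In odd characteristic, there is a train Bernstein algebra of order two whose barideal is Engel but neither Yagzhev nor algebraic.
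\end{Theorem}

Finally, we determine a part of Wang's theorem that does survive in infinite dimension.

\begin{Theorem}[Theorems~\ref{th:wang} and~\ref{th:sparse}]
Let $K$ be an infinite field of characteristic different from $2$.

1. An endomorphism of a polynomial ring in any set of variables, given by polynomials of degree at most $2$ whose differentials form a basis of the module of differentials, is an automorphism.

2. Suppose that a $p$-Engel algebra has a system of coordinates in which each coordinate of the product depends on at most $r$ coordinates. Then $T_q=0$ for all $q>2^{r+r^2+\dots+r^{p-1}}$.
\end{Theorem}

We stress what is not proved. In \cite{PZ} the conjecture is formulated for complex algebras, and that case remains open. The Engel degree of $\E$ grows with $\ell$, so Theorem~\ref{th:intro-main} cannot be transferred to characteristic zero by letting $\ell$ tend to infinity. It does show that no characteristic-free proof exists, see Remark~\ref{rem:denominators}.

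Section~\ref{sec:prelim} collects the elementary facts that we use. The counter-example is studied in Section~\ref{sec:main}. Section~\ref{sec:bernstein} treats Bernstein algebras of order two, and Section~\ref{sec:sparse} contains the positive results.

\section{Preliminaries}\label{sec:prelim}

From now on, $K$ is an infinite field of characteristic different from $2$, so that identities are preserved by extensions of scalars. Nothing is lost in Theorem~\ref{th:intro-main}: the algebra $\E$ is defined over the prime field, and its properties may be checked over an algebraic closure. All algebras are commutative, and $s$ denotes a scalar indeterminate.

\begin{Lemma}\label{lem:basic}
Let $A$ be an algebra and $x,y\in A$.

(i) The series $\sum_{q\ge1}T_q(y)s^q$ is the only $z\in sA[[s]]$ such that $z-z^2=sy$.

(ii) We have $L_x^p=0$ if and only if, for each $\varphi\in A$, there is a polynomial $\xi\in A[s]$ of degree less than $p$ such that $(1-2sL_x)\xi=\varphi$.

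(iii) If $A$ is Engel, then $F$ is injective.
\end{Lemma}

\pr (i) Comparing coefficients gives the recursion \eqref{eq:T}.

(ii) The only solution in $A[[s]]$ is $\xi=\sum_{k\ge0}(2s)^kL_x^k\varphi$.

(iii) We have $F(x)-F(y)=(1-L_{x+y})(x-y)$, and $1-L_{x+y}$ is invertible. \ep

Part (iii) is the classical midpoint argument used in the proof of Wang's theorem, see \cite{BCW}.

The {\em divided power algebra} $\Gamma$ is the associative and commutative algebra with basis $t^{(0)}=1,t^{(1)},t^{(2)},\dots$ and multiplication
$$t^{(m)}t^{(n)}=\binom{m+n}{n}t^{(m+n)}.$$
Let $\Gamma_+$ be the ideal spanned by the $t^{(n)}$ with $n\ge1$. The rules $1'=0$ and $(t^{(n)})'=t^{(n-1)}$ define a derivation of $\Gamma$. It maps $\Gamma_+$ bijectively onto $\Gamma$, and we write $\int:\Gamma\to\Gamma_+$ for the inverse mapping. The rule $\overline{t^{(n)}}=(-1)^nt^{(n)}$ defines an automorphism of order two, and
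\begin{equation}\label{eq:bar}
(\bar u)'=-\overline{u'}\qquad\mbox{for all }u\in\Gamma .
\end{equation}
These operations are extended $K[s]$-linearly to $\Gamma[s]$. The following fact is well known.

\begin{Lemma}\label{lem:nil}
If $K$ has characteristic $\ell>0$, then $u^\ell=0$ for all $u\in\Gamma_+$. Consequently, $(1+su)^\ell=1$ in $\Gamma[s]$.
\end{Lemma}

\pr For $n\ge1$ we have $(t^{(n)})^\ell=\frac{(\ell n)!}{(n!)^\ell}\,t^{(\ell n)}$. The coefficient is $\ell!$ times the number of partitions of a set with $\ell n$ elements into $\ell$ blocks of size $n$, so it vanishes in $K$. It remains to use the additivity of the $\ell$-th power. \ep

A {\em baric algebra} is an algebra $B$ with a nonzero homomorphism $\omega:B\to K$, and $N=\ker\omega$ is its {\em barideal}. We use the principal powers $x^1=x$, $x^{k+1}=xx^k$, and the plenary powers $x^{[1]}=x$, $x^{[k+1]}=x^{[k]}x^{[k]}$. The baric algebra $B$ is {\em Bernstein} if $x^{[3]}=\omega(x)^2x^{[2]}$, and {\em Bernstein of order two} \cite{Abraham} if
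$$x^{[4]}=\omega(x)^4x^{[3]}.$$
It is a {\em train algebra} if it satisfies an identity
$$x^n+\gamma_1\omega(x)x^{n-1}+\dots+\gamma_{n-1}\omega(x)^{n-1}x=0\qquad(\gamma_i\in K),$$
and the least such $n$ is its {\em rank}. As in \cite{PZ}, an algebra is {\em algebraic} if each of its elements generates a finite-dimensional subalgebra.

\section{An Engel algebra that is not Yagzhev}\label{sec:main}

Let $\E$ be the vector space $\Gamma_+$ with the commutative multiplication
\begin{equation}\label{eq:star}
u*v=-\frac12\int(u'\bar v+v'\bar u).
\end{equation}
In this section, juxtaposition always denotes the associative product of $\Gamma$, while $L_u$ and $T_q$ refer to the product $*$. In the basis $e_n=t^{(n)}$, formula \eqref{eq:star} is exactly \eqref{eq:table}. The operation $\int u'v$ is the standard Zinbiel (half-shuffle) product, see \cite{DT}. We have twisted it by the automorphism $v\mapsto\bar v$ in one argument and then symmetrized it.

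If $a=1+u$, then $F(u)=u-u*u=\int a'\bar a$. So the equation $F(u)=e_1$ reads $a'\bar a=1$, and its formal solution is the exponential series $\sum_{n\ge0}t^{(n)}$. This explains the first lemma.

\begin{Lemma}\label{lem:exp}
In $\E$, we have $T_q(e_1)=e_q$ for all $q\ge1$.
\end{Lemma}

\pr By \eqref{eq:T} and induction, it suffices to check that $\sum_{m+n=q}e_m*e_n=e_q$ for $q\ge2$. The two summands in \eqref{eq:table} contribute equally, so
$$\sum_{m+n=q}e_m*e_n=-\sum_{n=1}^{q-1}(-1)^n\binom{q-1}{n}e_q=\big(1-(1-1)^{q-1}\big)e_q=e_q .$$
\ep

The key step is an explicit inversion of the differential of $F$.

\begin{Proposition}\label{prop:quadrature}
Assume that $K$ has odd characteristic $\ell$, and let $u,\varphi\in\E$. In $\Gamma[s]$, put
$$a=1+su,\qquad c=(a\bar a)^{-1},\qquad h=\varphi+\bar\varphi,\qquad
\xi=a\int c\,(\varphi'-a^{-1}a'h).$$
Then $\xi$ is an element of $\E[s]$ of degree at most $2\ell-1$ in $s$, and $(1-2sL_u)\xi=\varphi$.
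\end{Proposition}

\pr By Lemma~\ref{lem:nil}, $a^\ell=\bar a^\ell=1$. Hence $a$ and $\bar a$ are invertible in $\Gamma[s]$, and
$$c=a^{\ell-1}\bar a^{\ell-1},\qquad c\,a^{-1}a'=a^{\ell-2}\bar a^{\ell-1}a' .$$
Both elements have degree at most $2\ell-2$ in $s$. Thus
$$\alpha=\int c\,(\varphi'-a^{-1}a'h)$$
lies in $\Gamma_+[s]$ and has degree at most $2\ell-2$. Therefore $\xi=a\alpha$ lies in $\Gamma_+[s]$ and has degree at most $2\ell-1$.

We claim that
\begin{equation}\label{eq:even}
\alpha+\bar\alpha=ch .
\end{equation}
Indeed, $\bar c=c$ and $\bar h=h$, so \eqref{eq:bar} gives
$$\alpha'=c\,\big(\varphi'-a^{-1}a'h\big),\qquad
(\bar\alpha)'=c\,\big((\bar\varphi)'-\bar a^{-1}(\bar a)'h\big).$$
On the other hand, $c'=-c\,\big(a^{-1}a'+\bar a^{-1}(\bar a)'\big)$. Adding the two formulas, we obtain $(\alpha+\bar\alpha)'=ch'+c'h=(ch)'$. Both sides of \eqref{eq:even} belong to $\Gamma_+[s]$, where the derivation is injective. This proves the claim.

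Now, by \eqref{eq:star} and the equality $\xi=\int\xi'$,
$$(1-2sL_u)\xi=\xi+s\int(u'\bar\xi+\xi'\bar u)=\int(\xi'\bar a+a'\bar\xi).$$
Substituting $\xi=a\alpha$ and using \eqref{eq:even} and $\bar ac=a^{-1}$, we find
$$\xi'\bar a+a'\bar\xi=a\bar a\,\alpha'+a'\bar a\,(\alpha+\bar\alpha)
=(\varphi'-a^{-1}a'h)+a^{-1}a'h=\varphi' .$$
Hence $(1-2sL_u)\xi=\int\varphi'=\varphi$. \ep

\begin{Theorem}\label{th:main}
Let $K$ have odd characteristic $\ell$. Then:

(i) $L_u^{2\ell}=0$ for all $u\in\E$;

(ii) $T_q(e_1)=e_q$ for all $q\ge1$, so $\E$ is generated by $e_1$ and is not Yagzhev;

(iii) the mapping $F:\E\to\E$ is injective, but $e_1$ is not in its image.
\end{Theorem}

\pr Part (i) follows from Proposition~\ref{prop:quadrature} and Lemma~\ref{lem:basic}(ii). Part (ii) is Lemma~\ref{lem:exp}.

(iii) Injectivity follows from (i) and Lemma~\ref{lem:basic}(iii). Suppose that $F(u)=e_1$, and write $u=\sum_qu_q$ with $u_q\in Ke_q$. Then $u_1=e_1$ and $u_q=\sum_{i+j=q}u_i*u_j$ for $q\ge2$. So $u_q=T_q(e_1)=e_q$ for every $q$. This is impossible, since $u$ is a finite sum. \ep

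Truncating $\E$ yields finite-dimensional mappings of fixed nilpotency index whose inverses have unbounded degree.

\begin{Corollary}\label{cor:finite}
Let $K$ have odd characteristic $\ell$. For $n\ge1$, let $F=X-H$ be the quadratic automorphism of $K^n$ with components
\begin{equation}\label{eq:Fk}
F_k=x_k+\sum_{j=1}^{k-1}(-1)^j\binom{k-1}{j}x_jx_{k-j}\qquad(1\le k\le n).
\end{equation}
Then $(JH)^{2\ell}=0$ and $\deg F^{-1}=n$.
\end{Corollary}

\pr This is the mapping $x\mapsto x-x*x$ of the quotient of $\E$ by the ideal spanned by the $e_k$ with $k>n$. It is triangular, hence an automorphism. Since $JH(x)=2L_x$, we have $(JH)^{2\ell}=0$. In the quotient, $T_q=0$ for $q>n$ because of the grading, while $T_n(e_1)=e_n\ne0$. \ep

\begin{Example}{\rm The first components of \eqref{eq:Fk} are
$$x_1,\qquad x_2-x_1^2,\qquad x_3-x_1x_2,\qquad x_4-4x_1x_3+3x_2^2,$$
and $F(s,s^2,\dots,s^n)=(s,0,\dots,0)$. The multiplication by the generator is
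$$e_1*e_n=\frac{n-(-1)^n}{2}\,e_{n+1}.$$
In characteristic $\ell$, the coefficient vanishes exactly when $n$ is congruent to $\ell+1$ or to $-1$ modulo $2\ell$. In particular, $L_{e_1}^{\ell+1}e_{2\ell}\ne0$, so the Engel degree of $\E$ does grow with $\ell$. In characteristic zero the coefficient never vanishes, and $\E$ is not Engel.}
\end{Example}

\begin{Note}\label{rem:denominators}{\rm Theorem~\ref{th:main} restricts any proof of the conjecture in characteristic zero. In the free commutative nonassociative ring, let $I_p$ be the ideal generated by the values of $L_x^py$ and of its partial linearizations. Suppose that $M\,T_q(x)\in I_p$ for some $q\ge1$ and some integer $M$. Then $M$ is divisible by every odd prime $\ell\le p/2$. Indeed, a homomorphism to the algebra $\E$ over $\overline{\mathbb F}_\ell$ with $x\mapsto e_1$ kills $I_p$ and sends $T_q(x)$ to $e_q\neq0$.}
\end{Note}

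\section{Bernstein algebras of order two}\label{sec:bernstein}

The barideal of a Bernstein algebra satisfies $x^{[3]}=0$, and under this identity every Engel algebra is Yagzhev \cite[Section 8]{PZ}. We now show that the next plenary identity, $x^{[4]}=0$, gives no help at all.

Given an algebra $A$, let $A^\sharp=\{a^\sharp\mid a\in A\}$ be a second copy of its underlying space. Put
$$B(A)=Ke\oplus A\oplus A^\sharp\oplus Kv ,$$
and define a commutative multiplication on $B(A)$ by
$$e\cdot e=e,\qquad e\cdot a=\tfrac12a,\qquad a\cdot b=(ab)^\sharp,\qquad v\cdot a^\sharp=a\qquad(a,b\in A).$$
All remaining products of the four summands are zero. The coefficient of $e$ is a weight function $\omega$, with barideal $N=A\oplus A^\sharp\oplus Kv$.

\begin{Proposition}\label{prop:B}
(i) $B(A)$ is a Bernstein algebra of order two.

(ii) If $A$ is $p$-Engel, then $N$ is $(2p+1)$-Engel and $B(A)$ is a train algebra of rank at most $2p+3$.

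(iii) For $a\in A$ and $q\ge1$, the $A$-component of $T_{2q-1}(a+v)$, computed in $N$, equals $2^{q-1}T_q(a)$, computed in $A$.
\end{Proposition}

\pr Let $x=\alpha e+a+b^\sharp+\beta v$, so that $\omega(x)=\alpha$.

(i) Put $a_1=\alpha a+2\beta b$. Then
$$x^{[2]}=\alpha^2e+a_1+(a^2)^\sharp,\qquad
x^{[3]}=\alpha^4e+\alpha^2a_1+(a_1^2)^\sharp,$$
$$x^{[4]}=\alpha^8e+\alpha^6a_1+\alpha^4(a_1^2)^\sharp=\alpha^4x^{[3]} .$$

(ii) The subspace $I=A\oplus A^\sharp$ is an ideal, and for $c,d\in A$ we have
$$L_x(c+d^\sharp)=\tfrac\alpha2c+\beta d+(ac)^\sharp .$$
It follows that
\begin{equation}\label{eq:square}
\left(L_x^2-\tfrac\alpha2L_x\right)(c+d^\sharp)=\beta\left(ac+(ad)^\sharp\right).
\end{equation}
Since $A$ is $p$-Engel, the operator $(L_x^2-\frac\alpha2L_x)^p$ vanishes on $I$.

If $x\in N$, then $\alpha=0$ and $L_xN\subseteq I$, so $L_x^{2p+1}N=0$. For arbitrary $x$, we have $x^2\equiv\alpha^2e$ and $x^3\equiv\alpha^3e$ modulo $I$. Therefore
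$$\left(L_x^2-\tfrac12\omega(x)L_x\right)^p\left(x^3-\omega(x)x^2\right)=0 ,$$
which is a train identity of degree $2p+3$.

(iii) Let $c=\sum_{q\ge1}2^{q-1}T_q(a)s^{2q-1}\in A[[s]]$. By \eqref{eq:T}, we have $c=sa+2sc^2$. The series $z=c+(c^2)^\sharp+sv\in sN[[s]]$ satisfies $z\cdot z=2sc^2+(c^2)^\sharp$, so that $z-z\cdot z=s(a+v)$. By Lemma~\ref{lem:basic}(i), $z=\sum_kT_k(a+v)s^k$. Comparing the $A$-components finishes the proof. \ep

\begin{Theorem}\label{th:reduction}
For the field $K$, the following conditions are equivalent:

(i) every Engel algebra is Yagzhev;

(ii) every Engel algebra with the identity $((x^2)^2)^2=0$ is Yagzhev;

(iii) every Engel subalgebra of a Bernstein algebra of order two is Yagzhev.
\end{Theorem}

\pr The implication (i)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(iii): If $x$ lies in a $p$-Engel subalgebra, then $x^{p+1}=0$, so $\omega(x)=0$. Hence $x^{[4]}=0$, and (ii) applies.

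(iii)$\Rightarrow$(i): Let $A$ be Engel. By Proposition~\ref{prop:B}(i) and (ii), the barideal of $B(A)$ is an Engel subalgebra of a Bernstein algebra of order two. So it is Yagzhev. By Proposition~\ref{prop:B}(iii), $A$ is Yagzhev too. \ep

\begin{Corollary}\label{cor:bernstein}
If $K$ has odd characteristic $\ell$, then $B(\E)$ is a Bernstein algebra of order two and a train algebra of rank at most $4\ell+3$. Its barideal is Engel, but it is neither Yagzhev nor algebraic.
\end{Corollary}

\pr Apply Proposition~\ref{prop:B} and Theorem~\ref{th:main}. The elements $T_{2q-1}(e_1+v)$ belong to the subalgebra generated by $e_1+v$. Their $\E$-components $2^{q-1}e_q$ are linearly independent. \ep

By contrast, a train Bernstein algebra in the ordinary sense is algebraic of bounded degree \cite[Section 2]{PZ}.

\section{The Jacobian problem for sparse mappings}\label{sec:sparse}

In this section the characteristic is arbitrary, apart from $2$. We need a version of Wang's theorem that treats one coordinate at a time and allows more variables than equations. Its proof combines the midpoint argument with the reasoning behind Keller's theorem on birational mappings and the usual degree bound for inverses; see \cite{BCW} for all three.

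We use two standard facts over an algebraically closed field. First, a polynomial mapping $K^n\to K^m$ whose Jacobian matrix has rank $m$ everywhere is open, and its nonempty fibres have dimension $n-m$. Second, the common zero set of polynomials of degrees at most $d_1,\dots,d_k$, where $d_i\ge1$, has at most $d_1\cdots d_k$ irreducible components. The latter is the B\'ezout inequality \cite{Heintz}.

\begin{Proposition}\label{prop:local}
Let $f_1,\dots,f_m\in R=K[x_1,\dots,x_n]$ have degree at most $2$, and assume that their Jacobian matrix has rank $m$ at every point of $\overline K^{\,n}$. Let $\lambda$ be a nonzero linear form such that
$$d\lambda=\sum_{j=1}^mg_j\,df_j\qquad\mbox{for some }g_j\in R.$$
Then $\lambda=P(f_1,\dots,f_m)$ for a polynomial $P$ of degree at most $2^{m-1}$.
\end{Proposition}

\pr The conclusion is the solvability of a linear system for the coefficients of $P$, so we may assume that $K$ is algebraically closed. The mapping $f=(f_1,\dots,f_m)$ has an open image. In particular, the $f_j$ are algebraically independent.

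{\it First step: $\lambda$ is a rational function of $f$.} Let $\tilde x$ be a second set of variables, and put $w=(x+\tilde x)/2$. Since $\deg f_j\le2$,
$$f_j(x)-f_j(\tilde x)=\sum_i\frac{\partial f_j}{\partial x_i}(w)\,(x_i-\tilde x_i).$$
Multiplying by $g_j(w)$ and summing over $j$ gives
$$\lambda(x)-\lambda(\tilde x)=\sum_jg_j(w)\big(f_j(x)-f_j(\tilde x)\big).$$
Thus $\lambda\otimes1=1\otimes\lambda$ in $R\otimes_{K[f]}R$, and hence in $K(x)\otimes_{K(f)}K(x)$. So $1$ and $\lambda$ are linearly dependent over $K(f)$. Write $\lambda=P(f)/Q(f)$, with $P$ and $Q$ coprime.

{\it Second step: $Q$ is constant.} Otherwise $Q(f)$ is not constant, and its zero set $Y\subset K^n$ has dimension $n-1$. The polynomial $P(f)=\lambda\,Q(f)$ also vanishes on $Y$. So $f$ maps $Y$ into the common zero set of $P$ and $Q$, which is empty or has dimension at most $m-2$. This gives $\dim Y\le(m-2)+(n-m)=n-2$, a contradiction. We may therefore take $Q=1$.

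{\it Third step: the degree.} Let $d=\deg P$. Since $d\lambda\ne0$, some partial derivative of $P$ is nonzero. Choose $b\in K^m$ such that the top homogeneous part of $P$ does not vanish at $b$, and such that the directional derivative $\partial_bP$ is a nonzero polynomial. Then choose $z\in f(K^n)$ with $\partial_bP(z)\ne0$. The polynomial $\pi(t)=P(z+tb)$ has degree $d$, and $\pi'\ne0$.

Only finitely many $t$ satisfy $\pi'(t)=0$ or $z+tb\notin f(K^n)$. Choose $\gamma\in K$ different from the values of $\pi$ at these points. The equation $\pi(t)=\gamma$ then has $d$ distinct roots $t_1,\dots,t_d$, and each fibre $f^{-1}(z+t_ib)$ is nonempty. The disjoint union of these $d$ fibres is
$$\{x\in K^n\mid f(x)\in z+Kb,\ \ \lambda(x)=\gamma\}.$$
This set is defined by $m-1$ equations of degree at most $2$ and one linear equation. By the B\'ezout inequality, $d\le2^{m-1}$. \ep

\begin{Theorem}\label{th:wang}
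Let $R=K[x_i\mid i\in I]$, where $I$ is any set. Let $f_i\in R$ $(i\in I)$ have degree at most $2$, and assume that the $df_i$ form a basis of the module $\Omega_{R/K}=\bigoplus_iR\,dx_i$. Then $x_i\mapsto f_i$ defines an automorphism of $R$.
\end{Theorem}

\pr The dual basis gives derivations $D_k$ of $R$ with $D_k(f_j)=\delta_{jk}$, that is,
$$\sum_i\frac{\partial f_j}{\partial x_i}\,D_k(x_i)=\delta_{jk}.$$
So the Jacobian matrix of any finite subfamily of the $f_j$ has full rank at every point over $\overline K$. In particular, the $f_j$ are algebraically independent. Each $dx_i$ is a finite $R$-linear combination of the $df_j$, and only finitely many variables occur in this relation. By Proposition~\ref{prop:local}, $x_i$ is a polynomial in the $f_j$. \ep

The generalized Jacobian conjecture asks for more, namely for a uniform bound on the degrees. Let us call an algebra $A$ {\em $r$-sparse} if there is a set $\Lambda$ of linear forms on $A$, separating its points, with the following property: for each $\lambda\in\Lambda$ there are $\lambda_1,\dots,\lambda_r\in\Lambda$ and scalars $c_{ij}$ such that
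\begin{equation}\label{eq:sparse}
\lambda(xy)=\sum_{i,j=1}^rc_{ij}\lambda_i(x)\lambda_j(y)\qquad\mbox{for all }x,y\in A.
\end{equation}

\begin{Theorem}\label{th:sparse}
Every $r$-sparse $p$-Engel algebra $A$ is Yagzhev. More precisely, $T_q=0$ for all $q>2^{r+r^2+\dots+r^{p-1}}$.
\end{Theorem}

\pr Fix an expression \eqref{eq:sparse} for each member of $\Lambda$, and call the forms occurring in it the successors of that member. Let $\lambda\in\Lambda$ be nonzero. Let $W_k$ be the span of the forms reached from $\lambda$ by passing to a successor at most $k$ times. Then
$$m:=\dim W_{p-1}\le1+r+\dots+r^{p-1}.$$
Choose a basis $x_1,\dots,x_n$ of $W_p$ whose first $m$ elements form a basis of $W_{p-1}$. The mapping $(x_1,\dots,x_n):A\to K^n$ is surjective, so the elements of $R=K[x_1,\dots,x_n]$ can be regarded as functions on $A$.

For $j\le m$, the function $f_j(x)=x_j(x-x^2)$ is an element of $R$ of degree at most $2$. Its differential at $x$ is $x_j\circ(1-2L_x)$. The operator $1-2L_x$ is invertible for every $x\in A\otimes\overline K$. Hence these $m$ differentials are linearly independent at every point of $\overline K^{\,n}$.

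By \eqref{eq:sparse} and induction on $k<p$, the form $\lambda\circ L_x^k$ is a linear combination of elements of $W_k$ with coefficients in $R$. Thus there are $g_j\in R$ such that
$$\lambda\circ\sum_{k=0}^{p-1}(2L_x)^k=\sum_{j=1}^mg_j(x)\,x_j .$$
Composing on the right with $1-2L_x$ and using $L_x^p=0$, we obtain $d\lambda=\sum_jg_j\,df_j$. By Proposition~\ref{prop:local}, $\lambda=P(f_1,\dots,f_m)$ with $\deg P\le2^{m-1}$.

Finally, let $y\in A$, and evaluate this identity at $z=\sum_qT_q(y)s^q$. By Lemma~\ref{lem:basic}(i), $f_j(z)=s\,x_j(y)$. Therefore
$$\sum_{q\ge1}\lambda(T_q(y))\,s^q=P\big(s\,x_1(y),\dots,s\,x_m(y)\big),$$
and $\lambda(T_q(y))=0$ for $q>2^{m-1}$. Since $\Lambda$ separates points, the theorem follows. \ep

Taking for $\Lambda$ the coordinate functions on $K^n$, we get a degree bound that does not involve the dimension.

\begin{Corollary}\label{cor:sparse}
Let $H:K^n\to K^n$ be quadratic homogeneous with $(JH)^p=0$. If each component of $H$ involves at most $r$ variables, then
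$$\deg\,(X-H)^{-1}\le2^{r+r^2+\dots+r^{p-1}}.$$
\end{Corollary}

\begin{Note}{\rm In odd characteristic, the uniform bound $r$ cannot be weakened to mere finiteness. In $\E$, the $k$-th coordinate of a product depends only on the first $k-1$ coordinates of the factors. The polynomials \eqref{eq:Fk}, taken for all $k\ge1$, define an automorphism of $K[x_1,x_2,\dots]$, in agreement with Theorem~\ref{th:wang}. The inverse of its Jacobian matrix has entries of degree less than $2\ell$, yet the $k$-th component of the inverse automorphism has degree $k$.}
\end{Note}

\end{document}
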